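\documentclass{amsproc}
\usepackage{amssymb}
\usepackage{mathrsfs}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{opq}{Question}

\newcommand*{\cbb}{\mathbb C}
\newcommand*{\nbb}{\mathbb N}
\newcommand*{\rbb}{\mathbb R}
\newcommand*{\zbb}{\mathbb Z}
\newcommand*{\tcal}{\mathscr T}
\newcommand*{\acal}{\mathscr A}
\newcommand*{\scal}{\mathscr S}
\newcommand*{\dz}[1]{\mathcal D(#1)}
\newcommand*{\dzi}[1]{\mathsf{Chi}(#1)}
\newcommand*{\dzin}[2]{\mathsf{Chi}^{\langle#1\rangle}(#2)}
\newcommand*{\des}[1]{\mathsf{Des}(#1)}
\newcommand*{\anc}[1]{\mathsf{Anc}(#1)}
\newcommand*{\paa}{\mathsf{par}}
\newcommand*{\koo}{\mathsf{root}}
\newcommand*{\D}{\,\mathrm d}
\newcommand*{\Ge}{\geqslant}
\newcommand*{\Le}{\leqslant}

\begin{document}

\title[Subnormal weighted shifts with prescribed domains]
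{Subnormal weighted shifts on directed trees with prescribed domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary directed tree, we determine all possibilities for the
domain of a hyponormal weighted shift with nonzero weights, jointly
with the closures of the domains of all its powers. Each of them is
realized by a subnormal weighted shift. This yields, for all $n<m$,
the list of trees carrying a subnormal weighted shift with nonzero
weights whose $n$th power is densely defined and whose $m$th power has
trivial domain. We also show that the consistency condition, the
standard sufficient condition for subnormality, is necessary if and
only if no vertex other than the root branches. On the two trees on
which the square can have trivial domain, a generic subnormal weighted
shift has this property and violates the consistency condition.
\end{abstract}

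\maketitle

\section{Introduction}
In the paper \cite{jjs-sq}, Jab{\l}o\'nski, Jung and Stochel showed
that a phenomenon discovered by Naimark \cite{nai} for symmetric
operators also occurs among weighted shifts on directed trees. They
proved that a directed tree carries a hyponormal weighted shift $S$
with nonzero weights and $\dz{S^2}=\{0\}$ exactly when it is
\emph{extremal}, that is, when each vertex has $\aleph_0$ children.
Their question whether $S$ can be subnormal was answered by
Budzy\'nski, Jab{\l}o\'nski, Jung and Stochel
\cite[Theorem 3.1]{bjjs-n}: for each $n\Ge1$, an extremal tree carries
a subnormal weighted shift $S$ with nonzero weights such that $S^n$ is
densely defined and $\dz{S^{n+1}}=\{0\}$. Earlier, subnormal weighted
shifts with $S^n$ densely defined and $S^{n+1}$ not densely defined
had been found on trees with one branching vertex (cf.\ \cite{bdjs}).
For the behaviour of domains of powers of symmetric operators, see
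\cite{schm}.

These results concern particular trees and particular patterns of
domains. Moreover, in both \cite{bdjs} and \cite{bjjs-n} subnormality
is obtained from a consistent system of probability measures. This
sufficient condition was introduced in \cite{bjjs-1} and freed from
assumptions on $C^\infty$-vectors in \cite{bjjs-c,bdjs,bjjs-w}; see
\cite{bjjs-26} for its recent use. It is known to be necessary for
bounded operators and under determinacy hypotheses (cf.\
\cite{bjjs-1,bjjs-2,bjjs-c}). As far as we know, its necessity in
general has not been decided. One is thus led to ask the following.

\begin{opq}
What can the domains of the powers of a subnormal weighted shift on a
given directed tree look like? Does every such operator come from a
consistent system of measures?
\end{opq}

Theorem \ref{main} describes, on any tree, all possibilities for the
space $\dz S$ together with the closures of the spaces $\dz{S^n}$,
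$n\Ge2$. The answer is the same for hyponormal and for subnormal
operators. This is sharp, for the two classes differ once $\dz{S^2}$
itself is prescribed as well (Proposition \ref{sharp}). In Theorem
\ref{nm} we deduce that there is a subnormal $S$ with $S^n$ densely
defined and $\dz{S^m}=\{0\}$ if and only if each vertex has $\aleph_0$
descendants in generation $m-n$. The theorems of \cite{jjs-sq} and
\cite{bjjs-n} quoted above are contained in the case $m=n+1$.

The second question has a negative answer. Theorem \ref{cc} shows that
counterexamples exist precisely on the trees in which some vertex
other than the root branches, and that they exist with any possible
closures of the domains of powers. Finally, by Theorem \ref{generic},
a typical subnormal weighted shift on an extremal tree satisfies
$\dz{S^2}=\{0\}$ and has no consistent system of measures.

\section{Preliminaries}
We write $\nbb=\{1,2,\ldots\}$, $\zbb_+=\nbb\cup\{0\}$ and
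$\rbb_+=[0,\infty)$. Two positive functions are \emph{comparable} if
their ratio is bounded and bounded away from zero. The domain of an
operator $S$ is denoted by $\dz S$, and
$\dz{S^\infty}:=\bigcap_n\dz{S^n}$. A densely defined operator $S$ is
\emph{subnormal} if it has a normal extension in a possibly larger
Hilbert space. It is \emph{hyponormal} if $\dz S\subseteq\dz{S^*}$ and
$\|S^*f\|\Le\|Sf\|$ on $\dz S$. The first property implies the second.

Our terminology for a directed tree $\tcal=(V,E)$ is that of
\cite{jjs}. Thus $V^\circ$ consists of the vertices other than the
root (if there is one), $\paa(v)$ is the parent of $v\in V^\circ$, and
$\dzi u$ is the set of children of $u$. Put
$\dzin nu=\{v\colon\paa^n(v)=u\}$, $\des u=\bigcup_{n\Ge0}\dzin nu$
and $\anc u=\{x\colon u\in\des x\}$. Any two vertices have a common
ancestor, so the sets $\anc u\setminus\anc v$ are finite. We fix a
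level function $V\ni v\mapsto|v|\in\zbb$ with $|v|=|\paa(v)|+1$; it is
unique up to an additive constant. A \emph{ray} from $u$ is an
infinite directed path starting at $u$. A \emph{branch} is the union
of $\anc u$ and a ray from $u$, for some $u$.

The weighted shift $S$ with weights $\{\lambda_v\}_{v\in V^\circ}$
acts in $\ell^2(V)$, on its maximal domain, by
$(Sf)(v)=\lambda_vf(\paa(v))$ for $v\in V^\circ$ and $(Sf)(\koo)=0$.
Let $\{e_u\}_{u\in V}$ be the standard basis of $\ell^2(V)$.
Throughout, a \emph{shift} means a densely defined weighted shift with
nonzero weights. If $\tcal$ carries a shift, then $V$ is countable
(cf.\ \cite[Proposition 3.1.10]{jjs}). If $v\in V^\circ$ is a leaf,
then $Se_v=0\neq S^*e_v$, which excludes both hyponormality and
$\dz{S^m}=\{0\}$. Disregarding the one-point tree, we therefore assume
that
\begin{center}
\emph{$\tcal$ is countable and leafless.}
\end{center}

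A family $\{\mu_u\}_{u\in V}$ of Borel probability measures on
$\rbb_+$ is a \emph{consistent system} for a shift $S$ if
\begin{equation}\label{cons}
t\D\mu_u(t)=\sum_{v\in\dzi u}|\lambda_v|^2\D\mu_v(t),\quad u\in V.
\end{equation}
For nonzero weights this is equivalent to the form used in
\cite{bdjs}, where one divides by $t$ and allows $\mu_u$ an atom at
$0$. We need two known facts.

\begin{thm}\label{known}
Let $S$ be a shift with weights $\{\lambda_v\}_{v\in V^\circ}$.
\begin{enumerate}
\item[(i)] {\em (\cite[Theorem 5.1.2 and Remark 5.1.5]{jjs})} $S$ is
hyponormal if and only if
$\sum_{v\in\dzi u}|\lambda_v|^2/\|Se_v\|^2\Le1$ for all $u\in V$.
\item[(ii)] {\em (\cite[Theorem 3]{bdjs})} If $S$ has a consistent
system, then $S$ is subnormal.
\end{enumerate}
\end{thm}

It is convenient to replace the weights by their products. For
$W\colon V\to[0,\infty]$ set $PW(u)=\sum_{v\in\dzi u}W(v)$, so that
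$P^nW(u)=\sum_{v\in\dzin nu}W(v)$. If $0<W<\infty$ and $PW<\infty$,
let $S_W$ be the shift with weights $\sqrt{W(v)/W(\paa(v))}$. Every
shift is equivalent to some $S_W$ by a diagonal unitary operator (cf.\
\cite[Theorem 3.2.1]{jjs}). Directly from the definition (see also
\cite[Theorem 3.2.2]{jjs-st}), with $0\cdot\infty=0$,
\begin{equation}\label{dom}
\dz{S_W^n}=\Big\{f\colon\sum_{u\in V}\sum_{k=0}^n
\frac{P^kW(u)}{W(u)}|f(u)|^2<\infty\Big\},\quad n\in\nbb.
\end{equation}
Diagonal unitaries preserve these spaces, so it is enough to consider
the shifts $S_W$. Define the \emph{order function}
$d_S\colon V\to\nbb\cup\{\infty\}$ of $S=S_W$ by
\[
d_S(u)=\sup\{n\colon e_u\in\dz{S^n}\}
=\sup\{n\colon P^kW(u)<\infty\text{ for all }k\Le n\}.
\]
By \eqref{dom}, prescribing $d_S$ amounts to prescribing the closures
of the domains of all powers of $S$:
\begin{equation}\label{clos}
\overline{\dz{S^n}}=\ell^2(\{u\in V\colon d_S(u)\Ge n\}),
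\quad n\in\nbb\cup\{\infty\}.
\end{equation}

Let $\scal$ be the set of functions $W\colon V\to\rbb_+$ for which
there are a normal operator $N$ in some Hilbert space and pairwise
orthogonal vectors $f_u\in\dz N$ such that
\begin{equation}\label{model}
\|f_u\|^2=W(u),\qquad Nf_u=\sum_{v\in\dzi u}f_v,\qquad u\in V.
\end{equation}
Note that then $\|Nf_u\|^2=PW(u)$. Let $\acal$ be the set of finite or
countable sums $W(v)=\sum_ja_jt_j^{|v|}\chi_{\varGamma_j}(v)$, where
$a_j>0$, $t_j\Ge1$ and the $\varGamma_j$ are branches. For such $W$,
\begin{equation}\label{mom}
P^nW(u)=\sum_{j\colon u\in\varGamma_j}a_jt_j^{|u|+n},
\quad u\in V,\ n\in\zbb_+.
\end{equation}
In particular, $P^nW(u)$ is nondecreasing in $n$.

\begin{pro}\label{cone}
The following assertions hold.
\begin{enumerate}
\item[(i)] A shift $S_W$ is subnormal if and only if $W\in\scal$.
\item[(ii)] $\scal$ is a convex cone.
\item[(iii)] If $W\in\acal$, $W>0$ and $PW<\infty$, then $S_W$ has a
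consistent system, and so it is subnormal.
\end{enumerate}
\end{pro}

\begin{proof}
(i) If $N$ is a normal extension of $S_W$, take $f_u=W(u)^{1/2}e_u$.
Conversely, if \eqref{model} holds, then the isometry
$e_u\mapsto W(u)^{-1/2}f_u$ intertwines $S_W$ and $N$ on finitely
supported functions. These form a core for $S_W$, and $N$ is closed.

(ii) Rescale the vectors and take orthogonal sums.

(iii) The measures
$\mu_u=W(u)^{-1}\sum_{j\colon u\in\varGamma_j}a_jt_j^{|u|}\delta_{t_j}$
satisfy \eqref{cons}.
\end{proof}

\section{Directed trees admitting shifts with prescribed domains}
For $h\colon V\to[1,\infty)$, put
$\ell^2(V,h)=\{f\colon\sum_uh(u)|f(u)|^2<\infty\}$. The domain of every
shift has this form. By the closed graph theorem, $\ell^2(V,h)$
determines $h$ up to comparability. Given
$d\colon V\to\nbb\cup\{\infty\}$, we call a vertex $u$ \emph{critical}
if $d(u)<\infty$ and $d(u)\Le d(v)$ for all $v\in\dzi u$.

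As in \cite{bdjs,bjjs-n}, divergent moments will be produced by atoms
escaping to infinity along infinitely many children. The additional
difficulty is to keep $\|Se_u\|^2$ comparable to a given function
on the whole tree.

\begin{thm}\label{main}
For $h\colon V\to[1,\infty)$ and $d\colon V\to\nbb\cup\{\infty\}$, the
following are equivalent{\em :}
\begin{enumerate}
\item[(i)] there is a hyponormal shift $S$ on $\tcal$ with
$\dz S=\ell^2(V,h)$ and $d_S=d$,
\item[(ii)] there is a subnormal shift $S$ on $\tcal$ with
$\dz S=\ell^2(V,h)$ and $d_S=d$,
\item[(iii)] the three conditions below hold{\em :}
\begin{enumerate}
\item[(a)] there is $c>0$ such that, for each $u\in V$, $h\Ge c\,h(u)$
on some ray from $u$,
\item[(b)] $d(u)\Le d(v)+1$ whenever $v\in\dzi u$,
\item[(c)] for each critical $u$ there are distinct
$v_1,v_2,\ldots\in\dzi u$ and vertices $w_j\in\dzin{d(u)-1}{v_j}$ such
that $h(w_j)\to\infty$.
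\end{enumerate}
\end{enumerate}
Moreover, {\em (b)} and {\em (c)} hold whenever there is any shift $S$
with $\dz S=\ell^2(V,h)$ and $d_S=d$.
\end{thm}

\begin{proof}
The implication (ii)$\Rightarrow$(i) is clear.

(i)$\Rightarrow$(iii) Let $S=S_W$. Since (iii) is unaffected by
passing to a comparable function, we may assume that
$h(u)=1+PW(u)/W(u)=1+\|Se_u\|^2$. Condition (b) follows from
$P^kW(v)\Le P^{k+1}W(u)$. Let $u$ be critical and $n=d(u)$. Then
\[
\sum_{v\in\dzi u}P^{n-1}W(v)<\infty,\qquad
\sum_{v\in\dzi u}P^nW(v)=\infty,
\]
and all terms of the second series are finite. If $h\Le C$ on
$\dzin{n-1}v$, then $P^nW(v)\Le CP^{n-1}W(v)$. Hence, for every $C$,
there are infinitely many $v\in\dzi u$ such that $h$ exceeds $C$
somewhere on $\dzin{n-1}v$. This gives (c). Hyponormality has not been
used so far, so the ``moreover'' part is proved.

Since $\sum_{v\in\dzi u}|\lambda_v|^2=\|Se_u\|^2$, Theorem
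\ref{known}(i) shows that each $u$ has a child $v$ with
$\|Se_v\|\Ge\|Se_u\|$. This gives (a).

(iii)$\Rightarrow$(ii) Let $g(u)$ be the largest of the numbers
$2,4,8,\ldots$ which is a lower bound for $2h$ on some ray from $u$.
By (a), $ch\Le g\Le2h$. The second vertex of such a ray is a child
$\sigma(u)$ of $u$ with $g(\sigma(u))\Ge g(u)$. Put
\[
R_x=\{\sigma^k(x)\colon k\in\zbb_+\},\qquad
\varGamma_x=\anc x\cup R_x,\qquad x\in V.
\]
We begin with a single ray and show that
\begin{enumerate}
\item[($\dag$)] for each $x\in V$ there is $B_x\in\acal$, vanishing
off $\varGamma_x$, such that all $P^nB_x$ are finite and
\begin{gather}
B_x\Ge1\quad\text{and}\quad\tfrac14gB_x\Le PB_x\Le4gB_x
\quad\text{on }R_x,\label{B1}\\
B_x(u)\Le2^{-k}\quad\text{and}\quad PB_x(u)\Le2^{1-k}
\quad\text{if }u=\paa^k(x),\ k\Ge1.\label{B2}
\end{gather}
\end{enumerate}

Set $g_k=g(\sigma^k(x))$, $\pi_0=1$ and $\pi_k=g_0\cdots g_{k-1}$. Let
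$Q$ be the set of values of the nondecreasing sequence $\{g_k\}$. For
$t\in Q$, the sequence $\{\pi_kt^{-k}\}_{k\Ge0}$ has successive ratios
$g_k/t$. Thus it attains its minimum $a_t>0$ at every $k$ with
$g_k=t$. Put $s_k=\sum_{t\in Q}a_tt^k$ for $k\in\zbb$.

Let $k\Ge0$. The term with $t=g_k$ shows that $s_k\Ge\pi_k$. If
$t\in Q$ and $t\Ge g_k$, then $a_tt^k\Le\pi_{k+1}/t=\pi_kg_k/t$. If
$t\in Q$ and $t<g_k$, then $k\Ge1$, $t\Le g_{k-1}$ and
$a_tt^k\Le\pi_{k-1}t=\pi_kt/g_{k-1}$. As $Q$ consists of powers of
$2$, summing two geometric series gives
\[
\pi_k\Le s_k\Le4\pi_k,\quad k\in\zbb_+.
\]
Also $s_{-k}\Le2^{-k}s_0$ for $k\Ge0$. Therefore
$B_x(v)=s_0^{-1}s_{|v|-|x|}\chi_{\varGamma_x}(v)$ satisfies ($\dag$).

Next we choose $K\Ge1$ so that, with $X=\{x\in V\colon g(x)>K\}$, all
the sets
\[
X(u)=\{x\in X\colon u\in R_x\},\quad u\in V,
\]
are finite. If each vertex lies on only finitely many of the rays
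$R_x$, take $K=1$. Otherwise some $u_0$ lies on $R_x$ for every
$x\in\anc{u_0}$, and we take $K=g(u_0)$. Then $g\Le K$ on $\anc{u_0}$,
so $X(u)$ is contained in the finite set $\anc u\setminus\anc{u_0}$.

For $w\in V$, define $F_w\in\acal$ by
\[
F_w=\chi_{\varGamma_w}+\sum_{x\in X_w}B_x,\qquad
\text{where }X_w=\{w\}\cup(X\cap\anc w).
\]
Let $\gamma=\min\{1/K,1/12\}$. We claim that
\begin{enumerate}
\item[($\ddag$)] all $P^nF_w$ are finite, and
\begin{gather}
\gamma gF_w\Le PF_w\Le4gF_w\quad\text{on }V,\label{F1}\\
\sup\{F_w(u)\colon w\in\des u\setminus\{u\}\}<\infty,
\quad u\in V.\label{F2}
\end{gather}
\end{enumerate}

Fix $u$ and $w$. Let $G$ be the sum of the $B_x$ with $x\in X_w$ and
$u\in R_x$. Let $H$ be the sum of $\chi_{\varGamma_w}$ and the $B_x$
with $x\in X_w\cap\des u$, $x\neq u$. Both sums have finitely many
terms. By \eqref{mom}, the remaining $B_x$ contribute nothing to
$P^nF_w(u)$, so $P^nF_w(u)=P^nG(u)+P^nH(u)<\infty$. If
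$u\notin\varGamma_w$, then $H(u)=PH(u)=0$, and \eqref{F1} at $u$
follows from \eqref{B1}.

Let $u\in\varGamma_w$. The set $X_w$ has at most one vertex on each
level, so \eqref{B2} yields $1\Le H(u)\Le2$ and $PH(u)\Le3$. Together
with \eqref{B1}, this gives the upper bound in \eqref{F1}. If
$g(u)\Le K$, the lower bound follows from $PF_w\Ge F_w$. If $g(u)>K$,
then $u\in X_w$ or $u\in R_w$, and in both cases $G(u)\Ge1$. Hence
$F_w(u)\Le3G(u)$ and
$PF_w(u)\Ge\frac14g(u)G(u)\Ge\frac1{12}g(u)F_w(u)$. Finally, if
$w\in\des u\setminus\{u\}$, then
$F_w(u)\Le2+\sum_{x\in X(u)}B_x(u)$. This proves ($\ddag$).

Put $\varOmega=\{(y,k)\in V\times\zbb_+\colon k\Le d(y)\}$. Our last
claim is that
\begin{enumerate}
\item[($\ddag\ddag$)] if $u$ is critical, then there are positive
multiples $Z_j$, $j\in\nbb$, of functions of the form $F_w$ such that
$P^{d(u)+1}Z_j(u)=1$ for all $j$, and $\lim_jP^kZ_j(y)=0$ for all
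$(y,k)\in\varOmega$.
\end{enumerate}

Let $n=d(u)$ and take $v_j,w_j$ as in (c). Put
$M_j=P^{n+1}F_{w_j}(u)$ and $Z_j=F_{w_j}/M_j$. Since $w_j\in\dzin nu$,
we have $M_j\Ge PB_{w_j}(w_j)\Ge g(w_j)/4\to\infty$. By \eqref{mom},
H\"older's inequality and \eqref{F2},
\begin{equation}\label{hold}
P^nF_{w_j}(u)\Le F_{w_j}(u)^{1/(n+1)}M_j^{n/(n+1)}=o(M_j).
\end{equation}
Write $F_{w_j}=F'+F_j''$, where $F'=\sum_{x\in X\cap\anc u}B_x$, and
fix $(y,k)\in\varOmega$. The function $F'$ does not depend on $j$ and
$F'\Le F_u$, so $P^kF'(y)=o(M_j)$. The function $F_j''\in\acal$ is
built only from branches passing through $v_j$. If $y\notin\anc u$,
then $y$ lies on such a branch for at most one $j$. Hence
$P^kF_j''(y)=0$ for large $j$. If $y=\paa^l(u)$ with $l\Ge0$, then
$k\Le n+l$ by (b), and \eqref{mom} and \eqref{hold} give
\[
P^kF_j''(y)\Le P^{n+l}F_j''(y)=P^nF_j''(u)=o(M_j).
\]
This proves ($\ddag\ddag$).

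We now assemble $W$. Take finite sets
$\varOmega_1\subseteq\varOmega_2\subseteq\cdots$ with union
$\varOmega$, and a sequence $\{u_i\}_{i=1}^\infty$ in which each vertex
occurs infinitely often. If $u_i$ is not critical, let $W_i$ be a
positive multiple of $F_{u_i}$. If $u_i$ is critical, let $W_i$ be
such a multiple plus one of the functions $Z_j$ associated with $u_i$.
Taking the multiple small and $j$ large, we can arrange that
\[
P^kW_i(y)\Le2^{-i},\quad(y,k)\in\varOmega_i.
\]
Then $W=\sum_iW_i$ is a strictly positive member of $\acal$, and
$P^kW(y)<\infty$ for all $(y,k)\in\varOmega$. By Proposition
\ref{cone}(iii), $S=S_W$ is a subnormal shift, and $d_S\Ge d$. Summing
\eqref{F1}, we get $\gamma gW\Le PW\Le4gW$. Hence
$\dz S=\ell^2(V,h)$.

It remains to show that $P^{n+1}W(u)=\infty$ whenever $d(u)=n<\infty$.
If $u$ is critical, this holds because $P^{n+1}W_i(u)\Ge1$ for
infinitely many $i$. This covers the case $n=1$. If $u$ is not
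critical, then by (b) it has a child $v$ with $d(v)=n-1$, and
$P^{n+1}W(u)\Ge P^nW(v)=\infty$ by induction on $n$.
\end{proof}

\begin{cor}\label{twin}
Let $S$ be a shift which is hyponormal or satisfies $\dz{S^2}=\{0\}$.
Then there is a subnormal shift $T$ on the same tree such that
$\dz T=\dz S$ and $\overline{\dz{T^n}}=\overline{\dz{S^n}}$ for all
$n\in\nbb\cup\{\infty\}$.
\end{cor}

\begin{proof}
Apply Theorem \ref{main} and \eqref{clos}. In the second case
$d_S\equiv1$, so all vertices are critical and (c) implies (a).
\end{proof}

If only the closures of the domains are prescribed, then subnormality
imposes no restriction at all.

\begin{cor}\label{order}
For $d\colon V\to\nbb\cup\{\infty\}$, the following are
equivalent{\em :}
\begin{enumerate}
\item[(i)] $d$ is the order function of a shift on $\tcal$,
\item[(ii)] $d$ is the order function of a subnormal shift on $\tcal$,
\item[(iii)] $d(u)\Le1+\min_{v\in\dzi u}d(v)$ for all $u\in V$, with
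equality whenever $\dzi u$ is finite.
\end{enumerate}
\end{cor}

\begin{proof}
Condition (iii) says that (b) holds and that each critical vertex has
infinitely many children. So (ii)$\Rightarrow$(i)$\Rightarrow$(iii) by
Theorem \ref{main}. Assume (iii). Fix $o\in V$ and a bijection
$\iota\colon V\to\nbb$, and set
$h(v)=\max\big(\{1\}\cup\iota(\anc v\setminus\anc o)\big)$. This
function is nondecreasing along edges, so (a) holds. If $u$ is
critical, choose distinct $v_j\in\dzi u\setminus\anc o$ and arbitrary
$w_j\in\dzin{d(u)-1}{v_j}$. Then $h(w_j)\Ge\iota(v_j)\to\infty$. Thus
(c) holds, and Theorem \ref{main} gives (ii).
\end{proof}

We can now classify the trees for every pair of exponents.

\begin{thm}\label{nm}
Let $n\in\nbb$ and $m\in\nbb\cup\{\infty\}$ with $n<m$. The following
are equivalent{\em :}
\begin{enumerate}
\item[(i)] there is a shift $S$ on $\tcal$ such that $S^n$ is densely
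defined and $\dz{S^m}=\{0\}$,
\item[(ii)] there is a subnormal shift on $\tcal$ with these
properties,
\item[(iii)] for each $u\in V$ there is $k\in\nbb$ such that
$k\Le m-n$ and $\dzin ku$ is infinite.
\end{enumerate}
For $m<\infty$, condition {\em (iii)} means that $\dzin{m-n}u$ is
infinite for every $u\in V$.
\end{thm}

\begin{proof}
Since $\tcal$ is leafless, the cardinality of $\dzin ku$ is
nondecreasing in $k$. This gives the last sentence. The implication
(ii)$\Rightarrow$(i) is trivial.

(i)$\Rightarrow$(iii) By \eqref{clos}, $\dz{S^n}$ contains all
finitely supported functions. If $\dzin ku$ is finite, then
$e_u,Se_u,\ldots,S^ke_u$ are finitely supported, and so
$e_u\in\dz{S^{n+k}}$. Hence, if (iii) fails at $u$, then
$e_u\in\dz{S^m}$.

(iii)$\Rightarrow$(ii) Let $\kappa(u)$ be the least $k$ for which
$\dzin ku$ is infinite. Then $\kappa(u)=1$ if $\dzi u$ is infinite,
and $\kappa(u)=1+\min_{v\in\dzi u}\kappa(v)$ otherwise. So
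$d=n-1+\kappa$ satisfies condition (iii) of Corollary \ref{order}.
As $n\Le d<m$, it remains to apply \eqref{clos}.
\end{proof}

\begin{rem}
For $m-n=1$ we recover the two extremal trees. For $m-n\Ge2$ there are
continuum many nonisomorphic trees. Indeed, given a sequence
$k_1<k_2<\cdots$ in $\nbb$, take the rooted tree in which the $j$th
child of the root has $k_j$ children, while the root and all the
remaining vertices have $\aleph_0$ children.
\end{rem}

The closures cannot be removed from Corollary \ref{twin}, even for
$n=2$.

\begin{pro}\label{sharp}
There is a hyponormal shift $S$ on a locally finite directed tree such
that no subnormal shift $T$ on this tree satisfies $\dz T=\dz S$ and
$\dz{T^2}=\dz{S^2}$.
\end{pro}

\begin{proof}
Consider the rootless tree with $\dzi{x_k}=\{x_{k-1},y_k\}$ for
$k\Ge1$, in which $\des{x_0}$ and all $\des{y_k}$ are rays. Let the
squared weight of $S$ be $k$ at $x_{k-1}$, $2$ at $y_k$, $2$ at the
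proper descendants of $x_0$, and $(k+1)^3$ at the proper descendants
of $y_k$. Then $\|Se_{x_k}\|^2=k+2$ for $k\Ge0$. The sum in Theorem
\ref{known}(i) equals $\frac k{k+1}+\frac2{(k+1)^3}\Le1$ at $x_k$ for
$k\Ge1$, and it equals $1$ elsewhere. So $S$ is hyponormal. Note that
$\|S^2e_{x_k}\|^2=k(k+1)+2(k+1)^3$ for $k\Ge1$.

Let $T$ be a shift with weights $\omega_v$ such that $\dz T=\dz S$ and
$\dz{T^2}=\dz{S^2}$. By \eqref{dom} and the closed graph theorem,
$1+\|Te_u\|^2$ is comparable to $1+\|Se_u\|^2$, and
\[
|\omega_{y_k}|^2\|Te_{y_k}\|^2\Le\|T^2e_{x_k}\|^2=O(k^3).
\]
Hence $\{\omega_{y_k}\}$ is bounded, and therefore
$|\omega_{x_{k-1}}|^2=\|Te_{x_k}\|^2-|\omega_{y_k}|^2\to\infty$.
Moreover, $|\omega_v|\Le C$ on $\des{x_0}$ for some $C$. If $T$ had a
normal extension $N$, then for all $k\Ge1$ we would get
\[
|\omega_{x_0}\cdots\omega_{x_{k-1}}|
=|\langle N^ke_{x_k},e_{x_0}\rangle|
\Le\|N^{*k}e_{x_0}\|=\|T^ke_{x_0}\|\Le C^k,
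\]
which is impossible.
\end{proof}

\section{Subnormal shifts with no consistent system}
The shifts constructed in the proof of Theorem \ref{main} have
consistent systems. We now determine the trees on which there are
other subnormal shifts. In terms of $\nu_u=W(u)\mu_u$, a consistent
system for $S_W$ is a family of Borel measures on $\rbb_+$ such that
\begin{equation}\label{nu}
\nu_u(\rbb_+)=W(u),\qquad t\D\nu_u(t)=\sum_{v\in\dzi u}\D\nu_v(t),
\qquad u\in V.
\end{equation}
It follows that $\int t\D\nu_u=PW(u)$ for $u\in V$, and that
$\nu_v(\{0\})=0$ for $v\in V^\circ$.

\begin{thm}\label{cc}
The following are equivalent{\em :}
\begin{enumerate}
\item[(i)] every subnormal shift on $\tcal$ has a consistent system,
\item[(ii)] every vertex in $V^\circ$ has exactly one child.
\end{enumerate}
Moreover, if {\em (ii)} fails, then the order function of any shift on
$\tcal$ is the order function of a subnormal shift with no consistent
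system.
\end{thm}

\begin{proof}
Suppose first that some $u\in V^\circ$ has distinct children $v_1$ and
$v_2$. Normalize the levels so that $|u|=1$. For $W\colon V\to\rbb_+$
with $PW<\infty$, put
\begin{equation}\label{L}
L(W)=W(\paa(u))-\frac12W(u)
+\frac1{16}\sum_{v\in\dzi u\setminus\{v_2\}}W(v)+\frac1{54}PW(v_2).
\end{equation}
We will use two polynomials which are nonnegative on $\rbb_+$:
\[
p_1(t)=1-\frac t2+\frac{t^2}{16}=\frac{(t-4)^2}{16},\qquad
p_2(t)=1-\frac t2+\frac{t^3}{54}=\frac{(t-3)^2(t+6)}{54}.
\]
We first show that
\begin{enumerate}
\item[($*$)] if $S_W$ has a consistent system, then $L(W)\Ge0$.
\end{enumerate}
Indeed, let $\D\rho_v=t^{-2}\D\nu_v$ on $(0,\infty)$ for
$v\in\dzi u$. Then $W(v)=\int t^2\D\rho_v$ and
$PW(v)=\int t^3\D\rho_v$. Since $\nu_u(\{0\})=0$, \eqref{nu} gives
$\D\nu_u=\sum_vt\D\rho_v$, and so $W(u)=\sum_v\int t\D\rho_v$. Since
$t\D\nu_{\paa(u)}\Ge\D\nu_u$, we also have
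$W(\paa(u))\Ge\sum_v\int\D\rho_v$. Therefore
\[
L(W)\Ge\sum_{v\in\dzi u\setminus\{v_2\}}\int p_1\D\rho_v
+\int p_2\D\rho_{v_2}\Ge0.
\]

On the other hand, we claim that
\begin{enumerate}
\item[($**$)] there is $W_*\in\scal$ such that $L(W_*)<0$ and all
$P^nW_*$ are finite.
\end{enumerate}
We start with a signed measure whose moments of all orders $k\Ge2$
vanish. It is obtained by successive corrections, in the spirit of the
theorem of P\'olya and Boas \cite{pol,boas}. The measure
$\theta_2=9\delta_4-16\delta_3$ has vanishing second moment. Let
$k\Ge3$, and suppose that finitely supported real measures
$\theta_2,\ldots,\theta_{k-1}$ have been chosen. Solving a Vandermonde
system, we find a real measure $\theta$ on $\{1,\ldots,k-1\}$ whose
moments of orders $2,\ldots,k-1$ vanish and whose $k$th moment is
opposite to that of $\theta_2+\cdots+\theta_{k-1}$. Let $\theta_k$ be
$r^{-k}$ times the image of $\theta$ under $t\mapsto rt$. It has the
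same moments of orders $2,\ldots,k$ as $\theta$. Since
$\int t^{k-1/2}\D|\theta_k|=O(r^{-1/2})$, we can fix $r\Ge1$ so that
this integral is at most $2^{-k}$.

List the atoms of $\theta_2,\theta_3,\ldots$ as $\tau_j\delta_{t_j}$,
$j\in\nbb$, with $(t_1,\tau_1)=(4,9)$ and $(t_2,\tau_2)=(3,-16)$. Then
$t_j\Ge1$, $\sum_j|\tau_j|t_j^k<\infty$ for all $k$, and
\begin{equation}\label{tau}
\sum_{j\Ge1}\tau_jt_j^k=0\quad(k=2,3,\ldots),\qquad
\sum_{j\Ge3}|\tau_j|t_j^{5/2}\Le\frac14.
\end{equation}
Factor $\tau_j=\alpha_j\beta_j$ by setting $(\alpha_1,\beta_1)=(9,1)$,
$(\alpha_2,\beta_2)=(1,-16)$ and
\[
\alpha_j=|\tau_j|^{1/2}t_j^{1/4},\qquad
\beta_j=\operatorname{sgn}(\tau_j)|\tau_j|^{1/2}t_j^{-1/4},
\qquad j\Ge3.
\]
Let $\{\xi_{j,k}\}$ be the standard basis of $\ell^2(\nbb\times\zbb)$.
Let $N$ be the normal operator with
$N\xi_{j,k}=\sqrt{t_j}\,\xi_{j,k+1}$; it is an orthogonal sum of
multiples of a unitary operator. Choose branches $\varGamma_1\ni v_1$
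and $\varGamma_2\ni v_2$, and put
\[
f_v=\sum_{j\Ge1}\big(\alpha_j\chi_{\varGamma_1}(v)
+\beta_j\chi_{\varGamma_2}(v)\big)t_j^{|v|/2}\xi_{j,|v|},
\qquad W_*(v)=\|f_v\|^2.
\]
Then $f_v\in\dz N$. Since $P\chi_{\varGamma_i}=\chi_{\varGamma_i}$, we
have $Nf_x=\sum_{v\in\dzi x}f_v$ for all $x\in V$. Vectors on
different levels are orthogonal. On a level $k\Le1$ there is at most
one nonzero vector. On a level $k\Ge2$ there are two, and their inner
product is $\sum_j\tau_jt_j^k=0$. Hence $W_*\in\scal$. As $W_*$ is
supported on two branches, all $P^nW_*$ are finite. Substituting $W_*$
into \eqref{L}, we get
\[
L(W_*)=\sum_{j\Ge1}\big(\alpha_j^2p_1(t_j)+\beta_j^2p_2(t_j)
+\tau_j(2-t_j)\big).
\]
The first two terms equal $\frac5{27}-18$ and $\frac1{16}+16$. For
$t\Ge1$ we have $p_1(t)\Le t^2$, $p_2(t)\Le t^3$ and $|2-t|\Le t$. So
for $j\Ge3$ the $j$th term is at most $3|\tau_j|t_j^{5/2}$. By
\eqref{tau}, $L(W_*)\Le\frac5{27}+\frac1{16}-2+\frac34<0$, which proves
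($**$).

Now let $d$ be the order function of a shift on $\tcal$ (for instance,
$d\equiv\infty$). By Corollary \ref{order}, it is the order function
of a subnormal shift $S_W$. For $\varepsilon>0$, the shift
$S_{W_*+\varepsilon W}$ is subnormal by Proposition \ref{cone}. Its
order function is $d$, because all $P^nW_*$ are finite. For small
$\varepsilon$ we have $L(W_*+\varepsilon W)<0$, so by ($*$) this shift
has no consistent system. This proves (i)$\Rightarrow$(ii) and the
``moreover'' part.

(ii)$\Rightarrow$(i) Let $S=S_W$ be subnormal, with weights
$\lambda_v>0$. If $\tcal$ is rootless, then $S$ is a classical
bilateral weighted shift. By \cite[Theorem 3.2]{bjjs-2}, its
subnormality means that $W(v)=\int t^{|v|}\D\rho$ for all $v$, with
some measure $\rho$ on $(0,\infty)$. The measures $t^{|v|}\D\rho$
satisfy \eqref{nu}.

Suppose that $\tcal$ has a root. For each $v\in J:=\dzi\koo$, the set
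$\des v$ is a ray, so $e_v\in\dz{S^\infty}$. Let $N$ be a normal
extension of $S$ and $A=N^*N$. For $v,w\in J$ and $k\in\zbb_+$, the
number $\langle A^ke_v,e_w\rangle=\langle S^ke_v,S^ke_w\rangle$
vanishes unless $v=w$. For a real polynomial $p$, put
$m_v(p)=\langle p(A)e_v,e_v\rangle$. If $q_v$, $v\in J$, are real
polynomials, all but finitely many equal to zero, then
\[
0\Le\Big\|e_\koo-\sum_{v\in J}\lambda_vN^*q_v(A)e_v\Big\|^2
=1-\sum_{v\in J}\lambda_v^2\big(2m_v(q_v)-m_v(tq_v^2)\big).
\]
Hence the numbers $c_v=\sup_q\big(2m_v(q)-m_v(tq^2)\big)\Ge0$ satisfy
$\sum_v\lambda_v^2c_v\Le1$. Define a linear functional on real
polynomials by $\tilde m_v(a+tq)=ac_v+m_v(q)$, $a\in\rbb$. Then
\[
\tilde m_v\big((a-tq)^2\big)=a^2c_v-2am_v(q)+m_v(tq^2)\Ge0,
\qquad\tilde m_v(tq^2)=m_v(q^2)\Ge0.
\]
By the Stieltjes theorem, $\tilde m_v$ is represented by a measure
$\rho_v$ on $\rbb_+$. Thus $\rho_v(\rbb_+)=c_v$ and
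$\int t^{k+1}\D\rho_v=\|S^ke_v\|^2$ for $k\in\zbb_+$. The probability
measures
\begin{gather*}
\mu_\koo=\sum_{v\in J}\lambda_v^2\rho_v
+\Big(1-\sum_{v\in J}\lambda_v^2c_v\Big)\delta_0,\\
\D\mu_w=\|S^ke_v\|^{-2}\,t^{k+1}\D\rho_v,
\quad w\in\dzin kv,\ v\in J,\ k\in\zbb_+,
\end{gather*}
satisfy \eqref{cons}.
\end{proof}

\begin{rem}
If $\tcal$ is rootless, then $f\mapsto W^{1/2}f$ is a unitary
equivalence between the composition operator $f\mapsto f\circ\paa$ in
$L^2(V,W)$ and $S_W$. Under it, \eqref{cons} becomes the condition
(CC) of \cite{bjjs-c,bjjs-w}. So (CC) is not necessary for the
subnormality of composition operators either. By Theorem \ref{cc},
this happens even for a surjective symbol with one two-point fiber and
all other fibers singletons, in which case the $C^\infty$-vectors are
dense.
\end{rem}

\section{Generic subnormal shifts have $\dz{S^2}=\{0\}$}
We return to the two trees of \cite{jjs-sq}. Let $\varSigma$ be the
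set of subnormal shifts on $\tcal$ with positive weights. We give it
the weakest topology in which all the maps
$S\mapsto Se_u\in\ell^2(V)$, $u\in V$, are norm continuous.

\begin{thm}\label{generic}
Let $\tcal$ be extremal. Then $\varSigma$ is completely metrizable,
and the shifts $S\in\varSigma$ which satisfy $\dz{S^2}=\{0\}$ and have
no consistent system form a dense $G_\delta$ subset of $\varSigma$.
\end{thm}

\begin{proof}
Let $\mathscr F$ be the Fr\'echet space of real functions $W$ on $V$
for which all the seminorms $|W(u)|+P|W|(u)$, $u\in V$, are finite. By
Scheff\'e's lemma, nonnegative functions $W_n$ converge to $W$ in
$\mathscr F$ if and only if $W_n\to W$ and $PW_n\to PW$ pointwise. Fix
$o\in V$. It follows that $W\mapsto S_W$ is a homeomorphism of
$\{W\in\scal\colon W>0,\ W(o)=1\}$ onto $\varSigma$. In approximation
arguments we may ignore the condition $W(o)=1$, since $S_{aW}=S_W$ for
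$a>0$.

To prove the first assertion, it suffices to show that $\scal$ is
closed in $\mathscr F$, for then the above set is a $G_\delta$ in
$\mathscr F$. This is a variant of Bishop's theorem on limits of normal
operators \cite{bis}; here is a proof. Let $W_n\in\scal$ converge to
$W$, and let $N_n$ and $f_v^n$ be as in \eqref{model}. In the
ultraproduct of the underlying Hilbert spaces along a free ultrafilter
on $\nbb$, the vectors $f_v=[f_v^n]$ are orthogonal and
$\|f_v\|^2=W(v)$. Since $W_n\to W$ in $\ell^1(\dzi u)$, we have
$[N_nf_u^n]=\sum_{v\in\dzi u}f_v$. The representation
$\pi(\varphi)=[\varphi(N_n)]$ of $C_0(\cbb)$ has the form
$\varphi\mapsto\varphi(N)$ on its essential subspace $\mathcal K$, for
some normal operator $N$ in $\mathcal K$. Take $\varphi_r\in C_c(\cbb)$
with $0\Le\varphi_r\Le1$ and $\varphi_r(z)=1$ for $|z|\Le r$. Then
$\|f_u-\pi(\varphi_r)f_u\|^2\Le r^{-2}PW(u)$, so $f_u\in\mathcal K$.
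Moreover,
\[
N\varphi_r(N)f_u=\pi(z\varphi_r)f_u=\varphi_r(N)\sum_{v\in\dzi u}f_v.
\]
Letting $r\to\infty$ and using that $N$ is closed, we obtain
\eqref{model}. Thus $W\in\scal$.

The condition $\dz{S_W^2}=\{0\}$ means that $P^2W(u)=\infty$ for all
$u$. The maps $W\mapsto P^2W(u)$ are lower semicontinuous, so this
condition defines a $G_\delta$ subset of $\varSigma$. By Theorem
\ref{nm}, it is satisfied by some $W_0\in\scal$. It is then satisfied
by $W+\varepsilon W_0\in\scal$ for all $W\in\scal$ and
$\varepsilon>0$. Hence this $G_\delta$ set is dense.

By Baire's theorem, it remains to prove that the set $\varSigma_c$ of
shifts in $\varSigma$ having a consistent system is closed and has
empty interior. Let $S_{W_n}\in\varSigma_c$ converge to
$S_W\in\varSigma$, and let $\nu_u^n$ satisfy \eqref{nu} for $W_n$. For
each $u$, the masses and first moments of the $\nu_u^n$ are bounded.
So, along a subsequence, $\nu_u^n$ converges weakly for every $u$ to a
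measure $\nu_u$ of mass $W(u)$. For $\varphi\in C_c(\rbb_+)$ we may
pass to the limit in
$\int t\varphi\D\nu_u^n=\sum_{v\in\dzi u}\int\varphi\D\nu_v^n$, because
$W_n\to W$ in $\ell^1(\dzi u)$. Hence $S_W\in\varSigma_c$.

Finally, let $S_W\in\varSigma_c$, with measures $\nu_u$ as in
\eqref{nu}. Let $z_1,z_2,\ldots$ be the children of $o$. For
$y=\paa^k(o)$, $k\Ge0$, put $\D\eta_{y,j}=t^{-k-1}\D\nu_{z_j}$.
Iterating \eqref{nu}, we see that $\sum_j\eta_{y,j}\Le\nu_y$. Define
\[
\nu_y^{(j)}=
\begin{cases}
\nu_y-\eta_{y,j}&\text{if }y\in\anc o,\\
0&\text{if }y\in\des{z_j},\\
\nu_y&\text{otherwise,}
\end{cases}
\qquad W_j(y)=\nu_y^{(j)}(\rbb_+).
\]
These measures satisfy \eqref{nu} for $W_j$, and $W_j>0$ on the
subtree $V\setminus\des{z_j}$. Theorem \ref{known}(ii) and Proposition
\ref{cone}(i), applied to this subtree, show that $W_j\in\scal$ (take
$f_v=0$ on $\des{z_j}$). As $j\to\infty$, we have $W(z_j)\to0$ and
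$\eta_{y,j}(\rbb_+)\to0$ for each $y\in\anc o$. Hence $W_j\to W$ in
$\mathscr F$.

Fix $j$, and let $L$ and $W_*$ be as in the proof of Theorem \ref{cc},
with $u$ a child of $z_j$. Then $L(W_j)=0$. So for small
$\varepsilon>0$, the strictly positive function
$W_j+\varepsilon W_*+\varepsilon^2W\in\scal$ gives a negative value of
$L$. By ($*$), it defines a shift in $\varSigma\setminus\varSigma_c$.
Such shifts come arbitrarily close to $S_W$, which completes the
proof.
\end{proof}

\end{document}
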